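\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{convention}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cOE}{\mathcal O_{\mathcal E}}
\newcommand{\Our}{\mathcal O_{\widehat{\mathcal E}^{\mathrm{ur}}}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
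\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{[\underline\varepsilon]}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\FrR}{\operatorname{Fr}R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The exact radius of overconvergence]{The exact radius of overconvergence of \'etale $(\varphi,\tau)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field and ramification index $e$. By theorems of Gao--Liu and Gao--Poyeton, the $(\varphi,\tau)$-module of a $p$-adic representation $V$ of $G_K$ has a positive radius of overconvergence. We compute this radius in two cases. If $V$ is de Rham, it is $p/((p-1)b)$, where $b$ is the highest ramification break of $D_{\pst}(V)$ over the Kummer tower. If $V$ is not de Rham, it is at most $p/e$ (for a suitable uniformizer), and we give an exact formula for it when the absolutely irreducible constituents of $V$ have dimension less than $(p-1)/\gcd(p-1,e)$. An example shows that this condition is sharp. For trianguline representations of $G_{\Qp}$ the formula is explicit in the parameters.
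\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorem}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$. Fix a uniformizer $\pi$ with minimal polynomial $E(u)\in W[u]$ and a Kummer tower $K_\infty=K(\pi^{1/p^\infty})$, with absolute Galois group $G_\infty\subset G_K$.

Let $V$ be a representation of $G_K$ of dimension $d$ over $\Qp$, and let $T$ be a stable lattice. The \'etale $(\varphi,\tau)$-module of $T$ (see \cite{Car}) has underlying $\varphi$-module $M=(\Our\otimes T)^{G_\infty}$. For $r>0$ put $M^{\dagger,r}=M\cap(W(\FrR)^{\dagger,r}\otimes T)$; the rings are recalled in \S\ref{notations}. We call $V$ \emph{$r$-overconvergent} if
$$\cOE\otimes_{\cOE^{\dagger,r}}M^{\dagger,r}=M.$$
This is the condition in \cite[\S2.5]{GL}, whose second half, about $\hat M$, holds for every $r$ (Remark \ref{rem hatM}). It does not depend on $T$. Let
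$$r(V)=\sup\{r: V\text{ is $r$-overconvergent}\}.$$
Gao and Liu \cite{GL} proved that $r(V)\ge 1/(21pf_0e^2d^2p^{f_0d})$ if $k$ has $p^{f_0}$ elements. Gao and Poyeton \cite{GP} proved that $r(V)>0$ for all $k$. Our aim is to compute $r(V)$.

The answer involves two invariants. First, the infinitesimal action of $\tau$ defines a meromorphic connection $\nabla$ near the boundary of the open unit disc \cite{Gao,Poy}. Write its generic radius of convergence on the circle $v_p(u)=s$ as $p^{-s-f_V(s)}$. For small $s$ one has $f_V(ps)=pf_V(s)$, and we extend $f_V$ to $(0,\infty)$ by this rule. Put
$$\rho(V)=\inf\Big\{s>0: f_V(s)\ge\frac p{p-1}\Big\}\in(0,\infty].$$
Second, suppose that $V$ is de Rham. The group $G_\infty$ is the absolute Galois group of $k(\!(u)\!)$, and its inertia subgroup acts on $D_{\pst}(V)$ through a finite quotient. Let $b(V)$ be the highest upper ramification break of this action, with $b(V)=0$ if the action is tame.

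Let $h=(p-1)/\gcd(p-1,e)$, the ramification index of the $p$-th cyclotomic extension of $K$. Consider the following condition.
\begin{itemize}
\item[(H)] $V$ is an $F$-linear representation for some finite extension $F/\Qp$, and each of its Jordan--H\"older factors has $F$-dimension less than $h$.
\end{itemize}
Enlarging the coefficients changes neither $r(V)$ nor $\rho(V)$, so only the absolutely irreducible constituents matter. If $K$ is unramified, (H) holds for every representation $G_K\to\mathrm{GL}_n(\overline{\Q}_p)$ with $n\le p-2$.

Finally, let $m$ be the largest integer with $E\in W[u^{p^m}]$. We have $m=0$ if $p\nmid e$. If $m>0$, replacing $\pi$ by $\pi+p$ makes $m=0$.

\begin{thm}\label{main}
\begin{enumerate}
\item If $V$ is de Rham, then
$$r(V)=\rho(V)=\frac{p}{(p-1)\,b(V)}\in(0,\infty].$$
\item If $V$ is not de Rham, then $r(V)\le p^{m+1}/e$.
\item If $V$ satisfies \textup{(H)}, then $\min\{r(V),p/e\}=\min\{\rho(V),p/e\}$. So if in addition $m=0$ and $V$ is not de Rham, then
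$$r(V)=\min\{\rho(V),\,p/e\}.$$
\item The bound in \textup{(H)} is sharp. For $K=\Qp$ and $p\ge5$, there is a $V$ with Jordan--H\"older factors of dimensions $1$ and $h=p-1$ such that $\rho(V)=\infty$ and $r(V)\le1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor tri}
Let $K=\Qp$, and let $V$ be split trianguline over $F$ with parameters $\delta_1,\dots,\delta_n:\Qp^\times\to F^\times$, where $n\le p-2$. If $V$ is not de Rham, then
$$r(V)=p\cdot\min\{1,\ v_p(\delta_1(1+p)-1),\ \dots,\ v_p(\delta_n(1+p)-1)\}.$$
\end{cor}

For example, if $p\ge5$, a ramified extension of the trivial representation of $G_{\Qp}$ by itself has radius $p$. The bound of \cite{GL} in this case is $1/(84p^3)$.

\begin{remark}
\begin{enumerate}
\item The results of \cite{GL,GP}, and the prismatic version of Du and Liu \cite{DL}, bound the radius from below. We use the qualitative theorem of \cite{GP} as an input.
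\item Gao \cite{Gao} proved that representations of finite $E(u)$-height are potentially semi-stable; see also \cite{Poy}. Such representations have $r(V)=\infty$. Part (2) reaches the same conclusion from convergence on one fixed annulus. Like Gao's proof, it uses Frobenius to enlarge the domain of the connection.
\item The dictionary in \S\ref{sec dR} follows Berger \cite{Ber}, and was adapted to the Kummer tower by Poyeton \cite{Poy}. For $(\varphi,\Gamma)$-modules, Marmora \cite{Mar} and Colmez \cite{Col} related the conductor of a de Rham representation to irregularity and to overconvergence. Belvotagi \cite{Bel} constructs Frobenius models of quasi-unipotent differential modules on an annulus depending only on $p$, the rank and the highest break. The connections in part (3) are not of this kind: unless $V$ is de Rham, they have infinitely many non-removable singularities.
\item If $V$ is not de Rham and fails (H), we prove only the bound (2). By part (4), the formula in part (3) is false in that generality. We also do not decide in general whether the supremum $r(V)$ is attained.
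\end{enumerate}
\end{remark}

\subsection{Strategy of proof}
Enlarging the radius amounts to descending along $u\mapsto u^p$, that is, to continuing analytically an action of the $p$-th roots of unity. Following the construction of Frobenius antecedents by Christol and Dwork \cite{CD}, we write this action as a Taylor series in $\nabla$. The series converges generically as long as $f_V<1/(p-1)$, but it need not converge near the singular points. There we use the Galois group, which permutes the roots $\pi^{1/p^n}$. The main step is to show that, under (H), the Galois action is itself given by the Taylor series. For the upper bound, we show that convergence beyond $\rho(V)$ would make a certain convex function periodic, hence constant. This produces a slope with denominator $h$, which (H) forbids.

\subsection{Structure of the paper}
In \S\ref{sec conn} we express $r$-overconvergence through meromorphic functions, and describe the connection of a de Rham representation. The function $f_V$ is studied in \S\ref{sec radii}, and the upper bounds are proved in \S\ref{sec upper}. The singular points are treated in \S\ref{sec galois}. In \S\ref{sec main} we prove the lower bound and deduce the results above.

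\subsection{Notations}\label{notations}
\subsubsection{Period rings}
Let $C$ be the completion of $\overline K$, with $v_p(p)=1$, and let $R$ be the tilt of $\cO_C$. Let $\underline\pi=(\pi_n)$ and $\underline\varepsilon=(\mu_n)$ in $R$ be compatible systems of $p^n$-th roots of $\pi$ and of primitive $p^n$-th roots of $1$. Put $K_n=K(\pi_n)$ for $n\ge1$, and
$$u=[\underline\pi],\qquad t=\log\eps,\qquad \lambda=\prod_{n\ge0}\varphi^n\big(E/E(0)\big),\qquad\partial=u\frac{d}{du}.$$
Define $c:G_K\to\Z_p$ by $g(u)=\eps^{c(g)}u$. The Galois closure of $K_\infty/K$ has group $\hat G$, a $p$-adic Lie group. We let $\nabla_\tau$ be the element of its Lie algebra given by $\lim (g-1)/c(g)$, for $g\to1$ fixing all the $\mu_n$.

Normalize the valuation of $\FrR$ by $v_R(\underline\pi)=1$. Let $\tA^r=W(\FrR)^{\dagger,r}$ be the ring of $\sum_{i\ge0}p^i[x_i]$ with $i+rv_R(x_i)\to\infty$. For $0<s\le r$ it carries the multiplicative valuation $w_s=\min_i(i+sv_R(x_i))$. We have $\varphi(\tA^r)=\tA^{r/p}$ and $w_s\circ\varphi=w_{ps}$. For a compact interval $I\subset(0,r]$, let $\tB^I$ be the completion of $\tA^r[1/p]$ for the $w_s$, $s\in I$. The function $s\mapsto w_s(x)$ is concave and continuous. The same holds for $F\otimes_{F_0}\tB^I$, where $F_0$ is the maximal unramified subfield of a finite extension $F/\Qp$; one expands in powers of a uniformizer of $F$ \cite[Ch.~1]{FF}. The rings $\tB^\dagger_{\rm rig}\subset\tB^\dagger_{\log}$ are those of \cite{Ber}. The element $\lambda$ divides $t$ in $\tB^\dagger_{\rm rig}$.

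\subsubsection{Functions on annuli}
The ring $\cOE$ is the $p$-adic completion of $W[\![u]\!][1/u]$, and $\Our\subset W(\FrR)$ is its completed maximal unramified extension. The ring $A^r=\cOE^{\dagger,r}=\cOE\cap\tA^r$ consists of the Laurent series over $W$ converging on $0<v_p(u)\le r$. Let $\cR^r$ be the ring of all analytic functions over $K_0$ on this annulus, and $\cF^r$ its fraction field. By Lazard's theorems, $\cR^r$ is a B\'ezout domain and vector bundles on the annulus are free. Write $A^\dagger,\cR,\cF$ for the unions over $r$. Let $B^I\subset\tB^I$ be the ring of analytic functions on $v_p(u)\in I$, and let $\cF_s$ be the completion of $K_0(u)$ for $w_s$. The valuation of a matrix is the least valuation of an entry.

For $n\in\Z$ we put
$$s_n=\frac1{ep^n},\qquad \beta_n=\frac{ep^{n+1}}{p-1}.$$
The zeros of $\lambda$ lie on the circles $v_p(u)=s_n$, $n\ge0$. Those on the $n$-th circle are the roots of the Eisenstein polynomial $\varphi^n(E)$.

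\section{$(\varphi,\tau)$-modules and their connections}\label{sec conn}
In this section we recall the connection, and use it to reformulate both overconvergence and the de Rham property.

\subsection{The connection}
Parts (1) and (2) of the next theorem are in \cite[\S6.2]{GP}. Part (3) is the construction of the operator $N_\nabla$ in \cite[\S1.2]{Gao} and \cite[\S2]{Poy}.

\begin{thm}\label{input}
There are $r_0\in(0,1/e)$ and a basis $\bb=(b_1,\dots,b_d)$ of $M$ such that:
\begin{enumerate}
\item $\bb$ is a basis of $\tA^{r_0}\otimes T$;
\item for each compact $I\subset(0,r_0]$, the $b_i\in\tB^I\otimes V$ are locally analytic for $\hat G$;
\item $\nabla_\tau\bb=t\,\bb G$, where $\lambda G\in\mathrm M_d(\cR^{r_0})$.
\end{enumerate}
\end{thm}

We also use two facts about locally analytic vectors.
\begin{itemize}
\item[(LA1)] The coordinates of a locally analytic vector in a locally analytic basis are locally analytic \cite[Prop.~2.3]{BC}.
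\item[(LA2)] The $G_\infty$-fixed locally analytic vectors of $C$ form $K_\infty$, and the $G_\infty$-fixed pro-analytic vectors of $\tB^\dagger_{\rm rig}$ form $\bigcup_n\varphi^{-n}(\cR)$ \cite[\S3]{GP}.
\end{itemize}

\begin{remark}\label{rem hatM}
For every $n$, the vectors $\varphi^{-n}(\bb)$ form a $G_\infty$-fixed basis of $\tA^{p^nr_0}\otimes T$. So the condition on $\hat M$ in \cite[\S2.5]{GL} holds for all $r$.
\end{remark}

By Theorem \ref{input}(1), $M^{\dagger,r}=A^r\bb$ for $r\le r_0$, and the matrix of $\varphi$ lies in $\mathrm{GL}_d(A^{r_0/p})$. Put $M^\dagger=A^\dagger\bb$ and $\cD=\cD(V)=\cF\otimes_{A^\dagger}M^\dagger$. Let $\nabla$ be the connection on $\cD$ over $\partial$ with $\nabla\bb=\bb G$. The elements of $B^I$ are locally analytic, and $\nabla_\tau=t\partial$ on them. So $\nabla_\tau=t\nabla$ on $B^I\bb$, and
$$\nabla\varphi=p\,\varphi\nabla .$$
The functor $V\mapsto(\cD,\varphi,\nabla)$ is exact and compatible with tensor products. It is functorial for maps which commute with some $G_{K_n}$.

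\subsection{A criterion for overconvergence}
We have $\cR^{r/p}=\bigoplus_{j=0}^{p-1}u^j\varphi(\cR^r)$, and likewise for $A^r$ and $\cF^r$. Hence $\cD=\bigoplus_{j=0}^{p-1}u^j\varphi(\cD)$. Define $\psi(\sum_ju^j\varphi(x_j))=x_0$. Then $\psi$ preserves $M^\dagger$, and
$$\psi(\varphi(a)x)=a\psi(x),\qquad \psi\nabla=p\nabla\psi,\qquad x=\sum_{j=0}^{p-1}u^j\varphi\psi(u^{-j}x).$$
For any $r>0$, define
$$\cD^r=\{x\in\cD:\varphi^n(x)\in\cF^{r/p^n}\bb\text{ for }n\gg0\}.$$
This is a $\nabla$-stable $\cF^r$-vector space, equal to $\cF^r\bb$ when $r\le r_0$. Moreover $x\in\cD^r$ if and only if $\varphi(x)\in\cD^{r/p}$.

\begin{lemma}\label{lem inj}
The map $\cF\otimes_{\cF^r}\cD^r\to\cD$ is injective. If $\dim\cD^r=d$, then $\varphi^n$ carries a basis of $\cD^r$ to a basis of $\cD^{r/p^n}$, and $\psi^n(\cD^{r/p^n})=\cD^r$.
\end{lemma}
\begin{proof}
Let $x_i\in\cD^r$ be independent over $\cF^r$. Applying the maps $\psi^n(u^{-j}\,\cdot\,)$ to a linear relation shows that the $\varphi^n(x_i)$ are independent over $\cF^{r/p^n}$. For large $n$ they lie in $\cF^{r/p^n}\bb$, so they are independent over $\cF$. Hence so are the $x_i$. The other statements follow.
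\end{proof}

\begin{prop}\label{criterion}
$V$ is $r$-overconvergent if and only if $\dim_{\cF^r}\cD^r=d$. This property passes to smaller $r$ and to subquotients of $V$.
\end{prop}
\begin{proof}
Fix $n$ with $r'=r/p^n\le r_0$. An element $x\in M$ lies in $M^{\dagger,r}$ if and only if $\varphi^n(x)\in A^{r'}\bb$. So $M^{\dagger,r}\subset\cD^r$, which gives one implication.

Suppose that $\dim\cD^r=d$. An element of $A^\dagger\cap\cF^s$ has finitely many poles on $0<v_p(u)\le s$. So it is carried into $A^s$ by some monic polynomial in $W[u]$, and such a polynomial is a unit of $\cOE$. The elements $x_{ij}=\psi^n(u^{-j}b_i)$, $0\le j<p^n$, generate $M$. They lie in $M^\dagger\cap\cD^r$ by Lemma \ref{lem inj}. Choose a monic $Q\in W[u]$ such that $\varphi^n(Q)$ clears the poles of the coordinates of all the $\varphi^n(x_{ij})$. Then $Qx_{ij}\in M^{\dagger,r}$, so $M^{\dagger,r}$ contains a basis $\mathbf x$ of $M$.

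This is also a basis of $M^\dagger$ and of $\cD^r$. So each element of $M^{\dagger,r}$ is carried into $A^r\mathbf x$ by a monic polynomial. Thus $\mathbf x$ generates $\cOE\otimes_{A^r}M^{\dagger,r}$, which therefore maps isomorphically to $M$. The last sentence of the proposition follows from Lemma \ref{lem inj} and the left exactness of $V\mapsto\cD^r(V)$.
\end{proof}

\begin{defn}
A \emph{model of radius $r$} is a free $\cR^r$-submodule $N\subset\cD^r$ of rank $d$ such that $\cR^{r/p}\varphi(N)=\cR^{r/p}N$.
\end{defn}

For example, $\cR^{r_0}\bb$ is a model. If a model of radius $r$ exists, then $V$ is $r$-overconvergent.

\begin{lemma}\label{lem extend}
Let $N$ be a model of radius $r$, and let $r/p<s\le r$. If $\varphi\psi(N)\subset\cR^sN$, then $N'=\psi(\cR^sN)$ is a model of radius $ps$, and $\cR^rN'=N$.
\end{lemma}
\begin{proof}
The operator $\varphi\psi$ is $\varphi(\cR^{ps})$-linear, so it preserves $\cR^sN$. Hence $\cR^sN=\bigoplus_ju^j\varphi(N')=\cR^s\otimes_\varphi N'$. Thus $N'$ is a finitely generated submodule of $\cD^{ps}$ of rank $d$, and so it is free. We also have $\cR^{r/p}\varphi(N')=\cR^{r/p}\varphi(N)$, and applying $\psi$ gives $\cR^rN'=N$. Therefore $\cR^s\varphi(N')=\cR^sN'$.
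\end{proof}

\subsection{De Rham representations}\label{sec dR}
Let $s_n\le r_0$. If $s_n\in I$, then $\varphi^{-n}$ extends to a continuous $G_K$-equivariant map $\iota_n:\tB^I\to B_\dR^+$. The element $z=\iota_n(u)-\pi_n$ is a uniformizer of $B^+_\dR$, and $\iota_n$ identifies $K_n(\!(z)\!)$ with the completion of $\cF^{r_0}$ at $\varphi^n(E)$. Put
$$\widehat D_n=K_n(\!(z)\!)\,\iota_n(\bb)\subset B_\dR\otimes V.$$
This is the formal completion of the connection at that point. Its elements are fixed by $G_\infty$ and are locally analytic modulo each $\Fil^jB_\dR\otimes V$. On them $\nabla_\tau=p^{-n}t\nabla$.

\begin{lemma}\label{lem dR}
\begin{enumerate}
\item A horizontal element of $\widehat D_n$ is fixed by an open subgroup of $G_K$.
\item $V$ is de Rham if and only if $\widehat D_n$ has a horizontal basis.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x$ be horizontal. Modulo any $\Fil^j$, it is killed by the Lie algebra of $\hat G$, so it has open stabilizer. Choose $j$ such that $0$ is not a Sen weight of $V(i)$ for any $i\ge j$. For such $i$, no nonzero vector of $C(i)\otimes V$ has open stabilizer. Suppose $g$ fixes $x$ modulo $\Fil^j$. For every $j'>j$, the image of $gx-x$ in $(\Fil^j/\Fil^{j'})\otimes V$ has open stabilizer, so it vanishes. Hence $gx=x$.

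(2) If there is a horizontal basis, then $V$ is potentially de Rham by (1), hence de Rham. Conversely, let $x\in(B_\dR\otimes V)^{G_K}$. By (LA1), its coordinates in $\iota_n(\bb)$ are $G_\infty$-fixed and locally analytic modulo each $\Fil^j$. By (LA2) and successive approximation, they lie in $K_\infty(\!(z)\!)$. Since $\nabla_\tau x=0$, they form a formal solution of $\nabla$. Applying $K_n$-linear forms $K_\infty\to K_n$ to the coefficients gives solutions in $\widehat D_n$. These span $\widehat D_n$ if $V$ is de Rham.
\end{proof}

\begin{prop}\label{prop NdR}
Let $V$ be de Rham. There is a $\nabla$-stable model $N_\dR$ of radius $r_0$. The differential module $\cR N_\dR$ is quasi-unipotent, and its monodromy representation of the inertia group of $k(\!(u)\!)$ is $D_\pst(V)$, up to extension of scalars.
\end{prop}
\begin{proof}
By Lemma \ref{lem dR}, the connection has a formal horizontal basis at every closed point of $0<v_p(u)\le r_0$. Let $N_\dR$ be the modification of $\cR^{r_0}\bb$ at the zeros of $\lambda$ which is generated at each point by such a basis. It is the only $\nabla$-stable lattice on this annulus or on a smaller one. In particular, it is a model. At $\varphi^n(E)$ it generates $B_\dR^+\otimes_K D_\dR(V)$, which does not depend on $n$. So $N_\dR[1/\lambda]=\cR^{r_0}[1/\lambda]\bb$.

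We now apply the $p$-adic local monodromy theorem \cite[Ch.~20]{Ked}. It gives a finite Galois extension of $k(\!(u)\!)$, with \'etale lift $A^\dagger[y]\subset\bigcup_r\tA^r$, such that $\cR[y][\log u]\otimes N_\dR$ has a horizontal basis $\mathbf x$. The monodromy representation is the span of $\mathbf x$ over the constants. The natural $G_\infty$-equivariant map sends $\mathbf x$ to a basis of $\tB^\dagger_{\log}[1/t]\otimes V$.

For large $n$, Hensel's lemma gives $\iota_n(y)\in K'[\![z]\!]$ for a finite extension $K'/K_n$. Also $\iota_n(\log u)\in K_n[\![z]\!]$, and $\iota_n$ commutes with $\partial$. Hence $\iota_n(\mathbf x)$ lies in the $K'$-span of the horizontal elements of $\widehat D_n$, and is fixed by an open subgroup of $G_K$. The map $\iota_n$ is injective, and the vectors of $\tB^\dagger_{\log}[1/t]\otimes V$ with open stabilizer form $D_\pst(V)$ \cite[\S\S2--3]{Ber}. So $\mathbf x$ is a basis of $D_\pst(V)$.
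\end{proof}

\section{Generic radii of convergence}\label{sec radii}
In this section we collect what we need about $p$-adic differential equations, and construct $f_V$.

\subsection{Differential modules at a Gauss point}
Let $D$ be a differential module over $(\cF_s,\partial)$ with basis $\bl$. Define matrices $G^{[i]}$ by $\binom\nabla i\bl=\bl G^{[i]}$, and put
$$f(D)=\max\Big\{0,\ \limsup_{i\to\infty}\frac{-w_s(G^{[i]})}i\Big\}.$$
Then $p^{-f(D)}$ is the intrinsic radius of \cite[Ch.~9]{Ked}. It is independent of $\bl$, and the value of $f$ on an extension is the maximum of its values on the two ends. We may replace $K_0$ by a finite extension; restriction of scalars does not change $f$.

\begin{thm}\label{pde}
\begin{enumerate}
\item If $D$ has rank $n$ and a cyclic vector killed by $\nabla^n+a_1\nabla^{n-1}+\dots+a_n$, then
$$\max\Big\{0,f(D)-\frac1{p-1}\Big\}=\max\Big\{0,\max_i\frac{-w_s(a_i)}i\Big\}.$$
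\item The module $\varphi^*D$ over $\cF_{s/p}$ satisfies $f(\varphi^*D)\le\max\{f(D)/p,f(D)-1\}$, with equality if $f(D)\ne p/(p-1)$.
\item If $N$ is a quasi-unipotent differential module over $\cR$ whose monodromy has highest break $b$, then $f(\cF_s\otimes N)=bs$ for small $s$.
\end{enumerate}
\end{thm}

Part (1) is the theorem of Christol and Dwork \cite[Thm.~6.5.3]{Ked}, rewritten using $u^i(d/du)^i=\partial(\partial-1)\cdots(\partial-i+1)$. Part (2) is in \cite[\S\S10.3--10.4]{Ked}; when $f(D)>p/(p-1)$ it follows from (1). Part (3) is due to Crew, Matsuda and Tsuzuki; see \cite[\S5]{Ked05}.

Let $\alpha$ lie in a complete extension of $\cF_s$, with $w_s(\alpha-1)>f(D)$. Then the Taylor series
$$Y(\alpha;u)=\sum_{i\ge0}(\alpha-1)^iG^{[i]}(u)$$
converges. The formal identity $(\alpha\alpha')^\nabla=\alpha^\nabla\alpha'^{\nabla}$ gives
\begin{equation}\label{cocycle}
Y(\alpha\alpha';u)=Y(\alpha;u)\,Y(\alpha';\alpha u).
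\end{equation}

\subsection{The function $f_V$}
\begin{convention}\label{conv}
We treat two cases together.
\begin{itemize}
\item In the \emph{general case}, $N_0=\cR^{r_0}\bb$, $\lambda_0=\lambda$ and $r_{\max}=p/e$.
\item In the \emph{de Rham case}, $V$ is de Rham, $N_0=N_\dR$, $\lambda_0=1$ and $r_{\max}=\infty$.
\end{itemize}
If $V$ is $r$-overconvergent and $s<r$, we write $f(s)=f(\cF_s\otimes\cD^r)$. This does not depend on $r$. By Lemma \ref{lem inj}, Theorem \ref{pde}(2) relates $f(s/p)$ to $f(s)$.
\end{convention}

\begin{lemma}\label{lem convex}
Let $V$ be $r$-overconvergent, with $r<r_{\max}$. For $n\gg0$, the module $L=\psi^n(\cR^{r/p^n}N_0)$ is a free $\cR^r$-lattice in $\cD^r$, stable under $\lambda_0\nabla$. The function $f(s)-w_s(\lambda_0)$ is convex on $(0,r)$. In particular, $f$ is continuous.
\end{lemma}
\begin{proof}
The module $L$ is finitely generated and spans $\cD^r$ by Lemma \ref{lem inj}, so it is free of rank $d$. We have $p^n\lambda_0\nabla\psi^n(x)=\psi^n(\varphi^n(\lambda_0)\nabla x)$. In the general case $r/p^n<s_{n-1}$, so $\varphi^n(\lambda)/\lambda$ is a unit of $\cR^{r/p^n}$. This proves the stability. In a basis of $L$, the matrices $\lambda_0^iG^{[i]}$ are therefore analytic. So the functions $-w_s(G^{[i]})/i-w_s(\lambda_0)$ and $-w_s(\lambda_0)$ are convex, and the claim follows.
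\end{proof}

The function $f$ is bounded on $[r_0/p^2,r_0/p]$. So Theorem \ref{pde}(2) shows that $f(s)\to0$ as $s\to0$, and then that $f(ps)=pf(s)$ for small $s$. This defines the continuous function $f_V$ and the number $\rho(V)$ of the introduction. Note that $\rho(V)$ is the minimum of $\rho(V')$ over the Jordan--H\"older factors $V'$ of $V$.

\begin{lemma}\label{lem agree}
Let $V$ be $r$-overconvergent, with $r<r_{\max}$. Then $f(s)=f_V(s)$ whenever $s<r$ and $s\le\rho(V)$.
\end{lemma}
\begin{proof}
Suppose that $f=f_V$ on $(0,s')$, where $s'<\min\{r,\rho(V)\}$. By continuity, $f<p/(p-1)$ near $s'$. There Theorem \ref{pde}(2) gives $f(s)=pf(s/p)=f_V(s)$, so the equality extends past $s'$. The case $s=\rho(V)$ follows by continuity.
\end{proof}

Proposition \ref{prop NdR} and Theorem \ref{pde}(3) give the following.

\begin{cor}\label{cor rho}
If $V$ is de Rham, then $f_V(s)=b(V)s$ and $\rho(V)=p/((p-1)b(V))$.
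\end{cor}

\section{Upper bounds}\label{sec upper}
In this section we find two obstructions to enlarging the radius. The first comes from the position of the singular points, and the second from the generic radii.

\subsection{Singular points}
\begin{prop}\label{upper sing}
If $V$ is $r$-overconvergent for $r=p^{m+1}/e$, then $V$ is de Rham.
\end{prop}
\begin{proof}
Fix $n$ with $s_n\le r_0$. Let $\Sigma$ be the set of $x\in\overline K$ with $v_p(x)=s_n$ at which $\cD^{s_n}$ has no horizontal basis over $\overline K(\!(u-x)\!)$. By Theorem \ref{input}(3), $\Sigma$ is a Galois stable set of roots of the irreducible polynomial $\varphi^n(E)$. Suppose that $V$ is not de Rham. By Lemma \ref{lem dR}, $\Sigma$ is then the set of all these roots.

Put $j=n+m+1$, so that $r/p^j=s_n$. Let $G'$ be the matrix of $\nabla$ in a basis $\mathbf x$ of $\cD^r$. Then $\varphi^j(\mathbf x)$ is a basis of $\cD^{s_n}$ in which $\nabla$ has matrix $p^j\varphi^j(G')$, a function of $u^{p^j}$. So $\Sigma$ is stable under multiplication by the $p^j$-th roots of unity. Hence $\varphi^n(E)\in W[u^{p^j}]$, that is, $E\in W[u^{p^{m+1}}]$. This contradicts the definition of $m$.
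\end{proof}

\subsection{Generic radii}
\begin{prop}\label{upper gen}
\begin{enumerate}
\item If $V$ is de Rham, then $r(V)\le\rho(V)$.
\item If $V$ satisfies \textup{(H)}, then $\min\{r(V),p/e\}\le\rho(V)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the de Rham case of Convention \ref{conv} for (1), and the general case for (2). In (2) we may replace $V$ by a Jordan--H\"older factor with the same $\rho$, so that $\dim_FV<h$. Write $\rho=\rho(V)$, and suppose that $V$ is $r$-overconvergent with $\rho<r<\min\{p\rho,r_{\max}\}$. By Lemma \ref{lem agree},
\begin{equation}\label{values}
f(\rho/p)=\frac1{p-1},\qquad f(\rho)=\frac p{p-1}.
\end{equation}

(1) Here $f$ is convex and tends to $0$ at $0$, so $f(s)/s$ is nondecreasing. For $s\in(\rho,r)$ we get $f(s)>p/(p-1)$. Then Theorem \ref{pde}(2) gives $f(s)-1=f(s/p)\le f(s)/p$, a contradiction.

(2) Put $\ell(s)=w_s(\lambda)+es/(p-1)$ for $s\le p/e$. On $(s_{n+1},s_n)$, for $n\ge-1$, this function has slope $\beta_n>0$. From $\lambda=\varphi(\lambda)E/E(0)$ we get $\ell(s)=\ell(s/p)+1$.

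The function $\vartheta=f-\ell$ is convex by Lemma \ref{lem convex}, and $\vartheta(\rho/p)=\vartheta(\rho)$ by \eqref{values}. So for $s\in(\rho,r)$ we have
$$\vartheta(s/p)\le\vartheta(\rho)\le\vartheta(s).$$
Since $\ell$ is strictly increasing, the second inequality gives $f(s)>p/(p-1)$. Theorem \ref{pde}(2) then gives $f(s/p)=f(s)-1$, that is, $\vartheta(s/p)=\vartheta(s)$. Hence $\vartheta$ is constant on $(\rho,r)$. So on some subinterval $f$ has slope $\beta_n$ with $n\ge-1$. This rational number has denominator exactly $h$.

On the other hand, $\cD^r$ is a direct sum of differential modules of rank $\dim_FV$ over the fields $F'\otimes_{K_0}\cF^r$, where $F'$ runs over the factors of $F\otimes_{\Qp}K_0$. Choose a cyclic vector in each. For a nonzero meromorphic function $a$, the function $w_s(a)$ is piecewise affine with integer slopes. So by Theorem \ref{pde}(1), the slopes of $f$ on $(\rho,r)$ have denominator at most $\dim_FV<h$. This is a contradiction.
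\end{proof}

\section{Taylor series and the Galois action}\label{sec galois}
In this section we show that, under (H), the singular points do not obstruct descent along Frobenius.

Assume that $V\ne0$ satisfies (H). Then $p$ is odd. Enlarging $F$, we assume that it contains a primitive $p$-th root of unity $\zeta$. Let $N$ be a model of radius $r<p/e$ with $\cR N=\cR\bb$, and let $\bl$ be a basis of $N$. We have $N=\psi^j(\cR^{r/p^j}\bb)$ for $j\gg0$, so $N$ is stable under $\lambda\nabla$ by Lemma \ref{lem convex}. Fix $n\ge1$ and an interval
$$I=[s_n-\epsilon,s_n+\epsilon]\subset(s_{n+1},s_{n-1})\cap(0,r),$$
and assume that $f<1/(p-1)$ on $I$.

For large $j$, the vectors $\varphi^j(\bl)$ form a basis of $\cR^{r/p^j}\bb$. Applying $\varphi^{-j}$ to Theorem \ref{input}, we may regard $\bl$ as a $G_\infty$-fixed, locally analytic basis of $\tB^I\otimes V$, on which $\nabla_\tau=t\nabla$.

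Let $\cG_j=\Gal(\overline K/K^{\rm ur}(\mu_1,\pi_j))$ and $\cG_\infty=\bigcap_j\cG_j$. Then $c(\cG_j)=p^j\Z_p$, and $\cG_{j+1}$ is normal of index $p$ in $\cG_j$. Note that $K^{\rm ur}(\mu_1)=K^{\rm ur}(\pi^{1/h})$.

\subsection{A lemma on valuations}
Let $s\in(s_n,s_{n-1})$ be irrational. Choose an embedding $F_0\to W(\overline k)[1/p]$, and put $\Omega=F\otimes_{F_0}\tB^{[s,s]}$ and $w=w_s$. The nonzero terms of a Teichm\"uller expansion have distinct valuations, so $\Omega$ is a complete valued field. The inertia group of $K$ acts on it by $F$-linear isometries.

For $x\in\Qp^\times$ we have
\begin{equation}\label{eps}
w(\eps^x-1)=s\beta_a+v_p(x)-a,\qquad a=\min\{n-1,v_p(x)\}.
\end{equation}
Indeed, $v_R(\underline\varepsilon^x-1)=\beta_{v_p(x)}$ and $s\beta_{n-2}<1/(p-1)<s\beta_{n-1}$. This gives \eqref{eps} when $v_p(x)\le n-2$. The other cases follow because $w((1+z)^p-1)=\min\{pw(z),w(z)+1\}$ when $w(z)\ne1/(p-1)$.

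\begin{lemma}\label{lem val}
Let $j\ge0$ and $g\in\cG_j\setminus\cG_{j+1}$. There is no nonzero $x\in\Omega^{\cG_\infty}$ with $w(gx-x)=w(x)+1/(p-1)$.
\end{lemma}
\begin{proof}
We first check that the finite sums $\sum a_iu^i$, with $i\in\frac1h\Z[1/p]$ and $a_i\in F\otimes_{F_0}W(\overline k)[1/p]$, are dense in $\Omega^{\cG_\infty}$. The field $\mathbb E=(\FrR)^{\cG_\infty}$ is the completed perfection of $\overline k(\!(u^{1/h})\!)$, so the closure of these sums contains $W(\cO_{\mathbb E})[1/u]$. Approximate $x$ by a finite Teichm\"uller expansion $x'$ over a finite Galois extension of $\mathbb E$. Since $\mathbb E$ is perfect, this extension has elements $\alpha$ of trace $1$ and valuation arbitrarily close to $0$. Then $\operatorname{Tr}([\alpha]x')/\operatorname{Tr}([\alpha])$ lies in the closure and approximates $x$.

So we may assume that $x=\sum a_iu^i$ is a finite sum. We have
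$$gx-x=\sum_{i\neq0}a_iu^i(\eps^{c(g)i}-1).$$
Put $a(i)=\min\{n-1,j+v_p(i)\}$. By \eqref{eps}, the term of index $i$ has valuation in $\Q+s(i+\beta_{a(i)})$. The map $i\mapsto i+\beta_{a(i)}$ is injective, because $a(i)<a(i')$ implies
$$v_p(i-i')=a(i)-j<v_p(\beta_{a(i')}-\beta_{a(i)}).$$
So $gx-x$ has a unique term of least valuation, of index $i$ say. Likewise $x$ has a unique term of least valuation, of index $i_0$.

Suppose that $w(gx-x)=w(x)+1/(p-1)$. Comparing the coefficients of $s$ gives $i_0=i+\beta_{a(i)}$. If $a(i)=n-1$, then $w(gx-x)\ge w(x)+s\beta_{n-1}$, which is too large. If $a(i)<n-1$, then $v_p(\beta_{a(i)})>v_p(i)$, so $v_p(i_0)=v_p(i)$. The terms of $x$ of indices $i_0$ and $i$ are then multiplied by factors of equal valuation. Since $i\ne i_0$, this contradicts the choice of $i$.
\end{proof}

\subsection{Comparison of the two actions}
\begin{prop}\label{prop compare}
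For $g\in\cG_{n-1}$, the matrix of $g$ in the basis $\bl$ is the sum of the series $Y(\eps^{c(g)};u)$ for the valuation $w_{s_n}$.
\end{prop}
\begin{proof}
In Steps 1--3 we prove the same statement for $w_s$, where $s\in(s_n,s_n+\epsilon]$ is irrational.

\textbf{Step 1.} \emph{Two actions.} By \eqref{eps} and \eqref{cocycle}, the formula
$$g*(a\otimes x)=g(a)\sum_{i\ge0}(\eps^{c(g)}-1)^i\binom\nabla ix\qquad(x\in\cF_s\otimes N)$$
defines a semilinear action of $G_{K(\pi_{n-1})}$ on $\tB^{[s,s]}\otimes N=\tB^{[s,s]}\otimes V$. It commutes with $F$. It agrees with the Galois action on $G_\infty$. By local analyticity, it also agrees with it for $g$ close to $1$ in $\hat G$ and fixing all the $\mu_i$, since both actions then send $\bl$ to $\exp(c(g)t\nabla)\bl$. So the two actions agree on an open subgroup containing $G_\infty$, hence on $\cG_j$ for large $j$.

Suppose that they agree on $\cG_{j+1}$, where $j\ge n-1$. We show that they agree on $\cG_j$. It suffices to treat the factor $\Omega\otimes_FV$ attached to one embedding of $F_0$. Call this space $U_1$ with the Galois action, and $U_2$ with the action $*$.

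\textbf{Step 2.} \emph{Types.} Let $\kappa:\cG_j/\cG_{j+1}\to F^\times$ be a character. Say that a semilinear $\Omega$-representation of $\cG_j$ has \emph{type $\kappa$} if it has a $\cG_\infty$-fixed basis in which the matrix $P_g$ of every $g\in\cG_j$ satisfies $w(P_g-\kappa(g))>1/(p-1)$. We need four properties.

(a) \emph{Types pass to subquotients.} After reordering the basis, a stable subspace is spanned by the columns of a unique matrix $\binom{\mathrm{Id}}{Z}$, with $w(Z)\ge0$. By uniqueness, $Z$ is fixed by $\cG_\infty$. In block notation, the matrix of $g$ on the subspace is $(P_g)_{11}+(P_g)_{12}\,g(Z)$. This proves the claim for subspaces. Quotients follow by duality.

(b) \emph{A nonzero representation of dimension less than $p$ has at most one type.} Otherwise, let $x\in\Omega^{\cG_\infty}$ be the determinant of the change between the two bases. For $g\notin\cG_{j+1}$ we would have $w(gx/x-\zeta')>1/(p-1)$, with $\zeta'$ a primitive $p$-th root of unity. This contradicts Lemma \ref{lem val}.

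(c) \emph{$U_2$ has trivial type.} Since $f(s)<1/(p-1)$, Theorem \ref{pde}(1) shows that $\nabla$ has an integral matrix in a cyclic basis of $\cF_s\otimes N$. In that basis $w(G^{[i]})\ge-v_p(i!)\ge-(i-1)/(p-1)$ for $i\geq1$. Also $w(\eps^{c(g)}-1)>1/(p-1)$ by \eqref{eps}. So $\Omega\otimes N$ has trivial type for the action $*$, and $U_2$ is a quotient of it.

(d) \emph{No Jordan--H\"older factor of $U_1$ has a nontrivial type.} Such a factor would occur in $\Omega\otimes_FV'$ for some Jordan--H\"older factor $V'$ of $V$. The inertia group of $K_\infty$ acts on this space and normalizes $\cG_j$, $\cG_{j+1}$ and $\cG_\infty$. It acts on $\cG_j/\cG_{j+1}$ by the cyclotomic character, so it permutes the nontrivial $\kappa$ in orbits of size $h$. By (b), the space $\Omega\otimes_FV'$ would have $h$ non-isomorphic Jordan--H\"older factors. This contradicts (H).

\textbf{Step 3.} \emph{The induction step.} The identity $\Phi\in\Hom_\Omega(U_1,U_2)$ is fixed by $\cG_{j+1}$. Write $\Phi=\sum_\kappa\Phi_\kappa$, where $\cG_j$ acts on $\Phi_\kappa$ by $\kappa$. By (a) and (c), the quotient $U_1/\ker\Phi_\kappa$ has type $\kappa^{-1}$. By (a) and (d), $\Phi_\kappa=0$ for $\kappa\ne1$. So $\Phi$ is fixed by $\cG_j$, as required.

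\textbf{Step 4.} \emph{Passage to $s_n$.} Put $J=[s_n,s_n+\epsilon]$ and $y=\varphi^n(E)/p$. For $s\in J$ we have $w_s(y)=0$ and $w_s(\eps^{c(g)}-1)\ge1/(p-1)>f(s)$. Let $Z_i$ be the matrix of $g$ minus the $i$-th partial sum of the series. Its entries lie in $\tB^J[1/y]$. For an element of this ring, $w_s$ is concave and continuous in $s\in J$. The sequence $(Z_i)$ is Cauchy at both ends of $J$, hence uniformly on $J$. So $\lim_ip^{-w_s(Z_i)}$ is continuous on $J$. It vanishes at irrational $s$, and therefore at $s_n$.
\end{proof}

\subsection{Removal of the singularities}
For $x\in N$, consider the series
\begin{equation}\label{Pi}
\Pi(x)=\sum_{i\ge0}\sigma_i\binom\nabla ix,\qquad \sigma_i=\frac1p\sum_{a=0}^{p-1}(\zeta^a-1)^i\in\Q .
\end{equation}
Since $v_p(\sigma_i)\ge i/(p-1)-1$, it converges in $\cF_s\otimes N$ whenever $f(s)<1/(p-1)$.

\begin{prop}\label{prop remove}
There is an element of $B^I\otimes N$ which equals $\Pi(x)$ in $\cF_s\otimes N$ for every $s\in I$.
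\end{prop}
\begin{proof}
Put $w=w_{s_n}$, $y=\varphi^n(E)/p$ and $q=\eps^{p^{n-1}}$. Then $w(y)=0$ and $w(q-1)=1/(p-1)$.

\textbf{Step 1.} \emph{A ring of regular functions.} Let $B'=\Qp(\zeta)\otimes_{\Qp}\tB^{[s_n,s_n]}$. Reduce $\iota_n$ modulo $\Fil^1$, and extend the result to $\theta':B'\to C$ by $\zeta\mapsto\mu_1$. Then $\theta'(q)=\theta'(\zeta)$ and $\theta'(y)=0$. Teichm\"uller expansions show that
\begin{equation}\label{theta}
v_p(\theta'(z))\ge w(z).
\end{equation}
Localize $B'$ at the nonzero elements for which equality holds. Let $\cO$ be the closure of this localization in the completed fraction field of $B'$. The map $\theta'$ and the inequality \eqref{theta} extend to $\cO$.

The elements $\varphi^n(E)$ and $(q^p-1)/(q-1)=\prod_{a=1}^{p-1}(q-\zeta^a)$ generate the same $G_K$-stable ideal of $W(R)$. For $2\le a\le p-1$, we have $v_p(\theta'(q-\zeta^a))=1/(p-1)\le w(q-\zeta^a)$, so $q-\zeta^a$ is a unit of $\cO$. Hence $(q-\zeta)/g(y)\in\cO$ for every $g\in G_K$.

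\textbf{Step 2.} \emph{The coordinates of $\Pi(x)$ lie in $\cO$.} Given $a$, choose $g\in\cG_{n-1}$ with $g(u)=q^au$. By \eqref{cocycle},
$$Y(\zeta^a;u)=Y(q^a;u)\sum_{i\ge0}(\zeta^aq^{-a}-1)^i\,g(G^{[i]}).$$
By Proposition \ref{prop compare}, the first factor is the matrix of $g$, so it has entries in $B'$. The matrix $y^iG^{[i]}$ has entries in $B^I$. So by Step 1 every term of the second factor has entries in $\cO$, and hence so does $Y(\zeta^a;u)$. If $x=\bl\,v(u)$, then the coordinates of $\Pi(x)$ are $\frac1p\sum_aY(\zeta^a;u)v(\zeta^au)$. They lie in $\cO$.

\textbf{Step 3.} \emph{Principal parts.} Let $P=\sum_{l\ge1}P_l\,y^{-l}\ne0$ be a finite sum, with $P_l\in K_0[u]$ of degree less than $ep^n$. Put $\mu(P)=\min_lw(P_l)$. We claim that
\begin{equation}\label{principal}
w(P-z)\le\mu(P)\le w_s(P)\qquad\text{for all }z\in\cO,\ s\in I.
\end{equation}
The second inequality follows from $w_s(y)=\min\{0,ep^n(s-s_n)\}$ and the bound on the degrees. For the first, let $l_0$ be the largest index with $w(P_{l_0})=\mu(P)$, and put
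$$z'=y^{l_0}\Big(\sum_{l\le l_0}P_l\,y^{-l}-z\Big)\in\cO.$$
If $w(P-z)>\mu(P)$, then $w(z')>\mu(P)$. But $\theta'(z')=\theta'(P_{l_0})$ has valuation exactly $\mu(P)$, because $1,\pi_n,\dots,\pi_n^{ep^n-1}$ have distinct valuations modulo $\Z$. This contradicts \eqref{theta}.

\textbf{Step 4.} Let $S\in\cO$ be a coordinate of $\Pi(x)$, and let $S_i\in B^I[1/y]$ be its partial sums. Write $S_i=H_i+P^{(i)}$, where $H_i\in B^I$ and $P^{(i)}$ is zero or a principal part as in Step 3. Taking $z=S-H_i$ in \eqref{principal} gives
$$w_s(P^{(i)})\ge w(S_i-S)\longrightarrow\infty\qquad(s\in I).$$
So the $H_i$ converge at both ends of $I$, hence in $B^I$. Their limit agrees with that of the $S_i$ in every $\cF_s$.
\end{proof}

\section{Continuation of models and main theorem}\label{sec main}
In this section we extend models as far as $\rho(V)$ allows, and then prove the results stated in the introduction.

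\subsection{The lower bound}
\begin{thm}\label{lower}
Suppose that we are in the de Rham case of Convention \ref{conv}, or in the general case with $V$ satisfying \textup{(H)}. For each $r<\min\{\rho(V),r_{\max}\}$ there is a model $N$ of radius $r$ with $\cR N=\cR N_0$.
\end{thm}
\begin{proof}
Let $r^*$ be the supremum of the radii of such models, and suppose that $r^*<\min\{\rho(V),r_{\max}\}$. Put $s^*=r^*/p$. Choose $I=[s^*-\epsilon,s^*+\epsilon]\subset(0,\min\{r^*,\rho(V)/p\})$, containing no $s_n$ other than possibly $s^*$. Then choose such a model $N$ of radius $r<r^*$ with $r>\max\{s^*+\epsilon,\,p(s^*-\epsilon)\}$. By Lemma \ref{lem convex}, $N$ is stable under $\lambda_0\nabla$. By Lemma \ref{lem agree}, $f<1/(p-1)$ on $I$ and $f<p/(p-1)$ on $(0,r)$. Let $x\in N$, and define $\Pi(x)$ by \eqref{Pi}, where $\zeta$ is a primitive $p$-th root of unity.

\textbf{Step 1.} \emph{$\Pi(x)$ is analytic on $I$.} If $\lambda_0$ has no zero on this annulus, then the series converges in $B^I\otimes N$. Otherwise we are in the general case and $s^*=s_n$. Here $n\ge1$, because $r^*<p/e$. So Proposition \ref{prop remove} applies.

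\textbf{Step 2.} \emph{$\Pi(x)=\varphi\psi(x)$ in $\cF_s\otimes N$ for $s\in I$ with $s<r/p$.} Since $N$ is a model, we can write $x=\sum_{j=0}^{p-1}u^j\varphi(x_j)$ with $x_j\in N$. From $\nabla\varphi=p\varphi\nabla$ we get an identity of power series in $Z$:
$$\sum_iZ^i\binom\nabla i\big(u^j\varphi(x_j)\big)=(1+Z)^ju^j\sum_i\big((1+Z)^p-1\big)^i\,\varphi\Big(\binom\nabla ix_j\Big).$$
On the disc $v_p(Z)\ge1/(p-1)$ we have $v_p((1+Z)^p-1)\ge p/(p-1)>f(ps)$. So the right side converges uniformly there. Its value at $Z=\zeta^a-1$ is $\zeta^{aj}u^j\varphi(x_j)$. Averaging over $a$ gives $\Pi(x)=\varphi(x_0)=\varphi\psi(x)$.

\textbf{Step 3.} The coordinates of $\varphi\psi(x)$ are analytic on $0<v_p(u)\le r/p$. By Steps 1 and 2, they extend analytically to $0<v_p(u)\le s^*+\epsilon$. Lemma \ref{lem extend} now gives a model of radius $p(s^*+\epsilon)>r^*$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
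Part (1) follows from Theorem \ref{lower}, Proposition \ref{upper gen}(1) and Corollary \ref{cor rho}. Part (2) is Proposition \ref{upper sing}. Part (3) follows from Theorem \ref{lower} and Proposition \ref{upper gen}(2).

For part (4), let $K=\Qp$ and $p\ge5$. Write the permutation representation on $G_K/G_{K_1}$ as $\Qp\oplus V_0$. Then $V_0$ is absolutely irreducible of dimension $p-1$, and $G_\infty$ acts tamely on it. So $\rho(V)=\infty$ for every extension
$$0\to V_0\to V\to\Qp\to0.$$
The space $H^1(G_K,V_0)$ of these extensions has dimension at least $p-1$, by the Euler characteristic formula. By Shapiro's lemma, it embeds in $\Hom(G_{K_1},\Qp)$. If $V$ corresponds to $\xi$, then $V|_{G_{K_1}}$ surjects onto the extension $U_\xi$ of $\Qp$ by $\Qp$ defined by $\xi$.

The constructions of \S\ref{sec conn} apply to $U_\xi$, since it is a $G_{K_1}$-stable direct summand of its induction to $G_K$. Fix $n$ large enough for all $\xi$ in this finite-dimensional space. Let $x_1=1$ in the trivial submodule of $\cD^{s_n}(U_\xi)$, let $x_2$ lift $1$ from the trivial quotient, and write $\nabla x_2=a\,x_1$. The residue $\res(\xi)\in K_n$ of $a\,du/u$ at $\pi_n$ does not depend on $x_2$, and it is $\Qp$-linear in $\xi$. If it vanishes, there is a formal horizontal basis at $\pi_n$. Then $U_\xi$ is de Rham by Lemma \ref{lem dR}(1), so $\xi$ is unramified by Tate's theorem. Hence the $\xi$ with $\res(\xi)\in\Qp$ form a space of dimension at most $2$.

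Suppose that $V$ is $1$-overconvergent. Then so is $U_\xi$, and we may take $x_2=\varphi^n(x)$ with $x\in\cD^1(U_\xi)$. Write $\nabla x=a'x_1$ with $a'\in\cF^1$. Then $a=p^n\varphi^n(a')$, so $\res(\xi)$ is the residue of $a'\,du/u$ at $\pi$, which lies in $\Qp$. Since $p-1>2$, some $V$ is not $1$-overconvergent. \qed

\subsection{Trianguline representations}
Let $K=\Qp$ with $p$ odd, and let $\chi$ be the cyclotomic character.

\begin{lemma}\label{lem char}
Let $\delta:\Z_p^\times\to F^\times$ be a continuous character, and put $\nu=\min\{1,v_p(\delta(1+p)-1)\}$. Then $\min\{r(\delta\circ\chi),p\}=p\nu$.
\end{lemma}
\begin{proof}
Unramified and tame characters have a monomial as Frobenius matrix, so twisting by them does not change the radius. Choose $y\in\Our$ with $\varphi(y)-y=p^{-1}\log(1-\pi/u)$. Up to a constant, $\chi^{-1}$ has Frobenius matrix $E=u-\pi$. So after such a twist, the restriction of $\delta\circ\chi$ to $G_\infty$ is
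$$g\mapsto(1+X)^{gy-y},\qquad v_p(X)=v_p(\delta(1+p)-1).$$
Modulo $(\varphi-1)\cOE$ we have $p^{-1}\log(1-\pi/u)\equiv\sum_{p\nmid i}a_iu^{-i}$, with $v_p(a_i)=i-1$.

Let $\AH(z)=\exp(\sum_jz^{p^j}/p^j)$ be the Artin--Hasse series. Define $\gamma_i$ in the maximal ideal of $\cO_F$ by $\AH(\gamma_i)=(1+X)^{-a_i}$, and choose $y_i\in\Our$ with $\varphi(y_i)-y_i=u^{-i}$. By the Dieudonn\'e--Dwork lemma, the series $\exp(\sum_j\varphi^j(y_i)z^{p^j}/p^j)$ lies in $\Our[\![z]\!]$. Let $x$ be the product over $i$ of its values at $z=\gamma_i$. Then $gx=(1+X)^{y-gy}x$, so $x$ is a basis of $M$ over $\cO_F\otimes\cOE$. Moreover
$$\varphi(x)=Px,\qquad P=\prod_{p\nmid i}\AH(\gamma_iu^{-i}).$$
From $v_p((1+z)^p-1)\ge\min\{pv_p(z),v_p(z)+1\}$ we get
$$v_p(\gamma_i)\ge i\nu+(i-1)\min\{\nu,1-\nu\}.$$
So $P$ is analytic and invertible on $0<v_p(u)<\nu$. A basis with overconvergent Frobenius matrix lies in $M^\dagger$, by the argument of \cite[\S6.2]{GL}. Iterating $\varphi$ shows that $x\in\cD^r$ for all $r<p\nu$. Hence the radius is at least $p\nu$.

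Suppose that $\nu<1$ and that $\cD^{p\nu}$ contains a nonzero vector $ax$. Then $\varphi(a)P$ is meromorphic on $0<v_p(u)\le\nu$, and hence so is $P(\zeta u)/P(u)$. The product of the factors of $P$ with $i\ge2$ is a unit on this annulus, and $v_p(\gamma_1)=\nu$. Therefore
$$\frac1{\zeta-1}\Big(\frac{\AH(\zeta z)}{\AH(z)}-1\Big)$$
is meromorphic on the closed unit disc. This series has integral coefficients, so its reduction is a rational function. But the reduction is $\sum_jz^{p^j}$, which is not rational. So the radius is exactly $p\nu$ when $\nu<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor tri}]
Put $\eta_i=\delta_i\circ\chi$ and $V_j=(\bigwedge_F^jV)\otimes(\eta_1\cdots\eta_j)^{-1}$. The determinant of the $j$-th step of the triangulation gives a vector $x_j\in\tB^\dagger_{\rm rig}\otimes V_j$ which is fixed by $G_K$ and satisfies $\varphi(x_j)\in F^\times x_j$. By (LA1) and (LA2), its coordinates in a basis as in Theorem \ref{input} lie in $\varphi^{-a}(\cR)$ for some $a$. Applying $\varphi^a$ shows that $x_j\in\cD(V_j)$, and $x_j$ is horizontal.

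The $x_j$ satisfy the Pl\"ucker and incidence relations. So they define a $\nabla$-stable flag of $\cD(V)$ over the field $F\otimes\cF$. Its graded pieces are isomorphic to the $\cD(\eta_i)$ as differential modules. Hence $\rho(V)=\min_i\rho(\eta_i)$. Applying Theorem \ref{main}(3) to $V$ and to each $\eta_i$ gives
$$r(V)=\min_i\min\{\rho(\eta_i),p\}=\min_i\min\{r(\eta_i),p\}.$$
Lemma \ref{lem char} completes the proof.
\end{proof}

\begin{thebibliography}{Ked05}
\bibitem[Bel]{Bel} P.~Belvotagi, \emph{Uniform local models of quasi-unipotent $p$-adic differential modules}, arXiv:2610.36130.
\bibitem[Ber]{Ber} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).
\bibitem[BC]{BC} L.~Berger and P.~Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[Car]{Car} X.~Caruso, \emph{Repr\'esentations galoisiennes $p$-adiques et $(\varphi,\tau)$-modules}, Duke Math. J. 162 (2013).
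\bibitem[CD]{CD} G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994).
\bibitem[Col]{Col} P.~Colmez, \emph{Conducteur d'Artin d'une repr\'esentation de de Rham}, Ast\'erisque 319 (2008).
\bibitem[DL]{DL} H.~Du and T.~Liu, \emph{A new method for overconvergence of $(\varphi,\Gamma)$-modules}, arXiv:2211.14712.
\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem[Gao]{Gao} H.~Gao, \emph{Breuil--Kisin modules and integral $p$-adic Hodge theory}, J. Eur. Math. Soc. 25 (2023); arXiv:1905.08555.
\bibitem[GL]{GL} H.~Gao and T.~Liu, \emph{Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules}, Amer. J. Math. 142 (2020); arXiv:1606.07216.
\bibitem[GP]{GP} H.~Gao and L.~Poyeton, \emph{Locally analytic vectors and overconvergent $(\varphi,\tau)$-modules}, J. Inst. Math. Jussieu 20 (2021); arXiv:1804.08106.
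\bibitem[Ked05]{Ked05} K.~S.~Kedlaya, \emph{Local monodromy of $p$-adic differential equations: an overview}, Int. J. Number Theory 1 (2005).
\bibitem[Ked10]{Ked} K.~S.~Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge University Press, 2010.
\bibitem[Mar]{Mar} A.~Marmora, \emph{Irr\'egularit\'e et conducteur de Swan $p$-adiques}, Doc. Math. 9 (2004).
\bibitem[Poy]{Poy} L.~Poyeton, \emph{$(\varphi,\tau)$-modules diff\'erentiels et repr\'esentations potentiellement semi-stables}, arXiv:1912.02104.
\end{thebibliography}

\end{document}
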